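\documentclass{article}
\usepackage[a4paper,margin=1.15in]{geometry}
\usepackage[parfill]{parskip}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round,authoryear]{natbib}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\bF}{\overline F}
\newcommand{\bG}{\overline G}
\newcommand{\bH}{\overline H}
\newcommand{\uH}{\underline H}
\newcommand{\hC}{\widehat C}
\allowdisplaybreaks

\title{Efficient Inference for Censored Heteroscedastic Extremes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We develop inference for the scedasis of independent, non-identically distributed extremes under right-censoring whose law changes along the sample. In this setting only ratios of the scedasis function were known to be consistently estimable, and the Kaplan--Meier estimator of the integrated scedasis has the wrong target. We introduce an estimator in which a censored observation hands its mass to its neighbours through a symmetric transfer matrix. Its bias is an exact product of target and censoring heterogeneity. We prove a functional Gaussian approximation for the integrated scedasis and obtain asymptotically exact confidence bands and tests, even if the tail index of the censoring law varies. Under proportional censoring tails, the estimator converges at the uncensored rate $\sqrt k$, is efficient in the sense of the convolution theorem, and leads to asymptotically normal estimators of the scedasis function and of extreme quantiles. Finally, the minimax rate is shown to be $n^{-\rho/(2\rho+1)}\vee n^{-(\alpha+\beta)}$, where $\rho$ measures how fast the tails become proportional and $\alpha,\beta$ are H\"older exponents of the target and censoring hazards. Heterogeneous censoring thus costs nothing in rate precisely when $\alpha+\beta\ge\rho/(2\rho+1)$.
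\end{abstract}

\section{Introduction}

When the frequency of large losses appears to change over time, one wants to know by how much, and whether the change is significant. The model of \citet{EHZ} answers both questions. The tails of the observations are asymptotically proportional, with factors given by a scedasis function $c_F$. The integrated scedasis $C_F(s)=\int_0^sc_F$ is estimated from the $k$ largest observations at rate $\sqrt k$, with a time-changed Brownian bridge as limit. Confidence bands and tests follow from this theorem.

\citet{BH} pointed out that this theory breaks down when the data are censored in a time-dependent way, as open insurance claims are. The largest observations then reveal only the product of $c_F$ with a censoring scedasis $c_G$. They proved that a ratio of \citet{Beran} estimators is consistent for $c_F(s)/c_F(s_0)$, under conditions which force $k/\sqrt n\to\infty$. They also showed that the natural Kaplan--Meier estimator of $C_F$ has a censoring-weighted target, and they left open both asymptotic normality and the recovery of $c_F$ itself. To our knowledge, no limit distribution, confidence band or test has been available for the scedasis in this model.

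The present paper supplies this theory and determines its limits. First, we prove a functional Gaussian approximation for a new estimator of $C_F$, with valid bands and tests (Theorem~\ref{thm:main}). The censoring tails need not be proportional. When they are, the rate is $\sqrt k$, where $k$ may grow arbitrarily slowly, and the Brownian bridge limit of \citet{EHZ} is a special case (Corollary~\ref{cor:prop}). Second, under proportional tails no regular estimator has a more concentrated limit (Theorem~\ref{thm:eff}). Third, we find the exact minimax rate, which has a phase transition caused by censoring (Theorem~\ref{thm:minimax}). In particular, tail assumptions alone do not allow consistent estimation.

Without censoring, the theory of \citet{EHZ} has been carried over to random covariates by \citet{BDV} and to time series by \citet{BJ}. For censored extremes with a common law we refer to \citet{BGDF}, \citet{EFG}, \citet{BR} and, in several dimensions, \citet{Bladt}. Tail estimation at a given covariate value under censoring is studied by \citet{NDD}, \citet{Stupfler} and \citet{BO}. Away from the tail, averages of conditional survival functions were treated by \citet{RR} and \citet{Akritas}. Remainders of product form are a familiar feature of doubly robust estimation; see \citet{RLTV} and \citet{MBKW}.

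Our starting point is the redistribute-to-the-right algorithm of \citet{Efron}, which \citet{Malani} modified so that mass goes to individuals with similar covariates. We add two features. The neighbourhoods are very narrow in the bulk of the data and widen as the risk set thins out. Moreover, the amount that $j$ would leave to $l$ equals the amount that $l$ would leave to $j$. This symmetry cancels the first-order bias along every sample path. It yields a finite-sample survival decomposition which uses no extreme-value assumptions (Theorem~\ref{thm:dec}).

Section~\ref{sec:model} describes the model and the estimators, Section~\ref{sec:main} states the results, and Section~\ref{sec:disc} discusses their scope. All proofs are in the appendix.

\section{Model and estimators}\label{sec:model}

\subsection{Heteroscedastic censoring model}
For each $n$, let $X_1,\dots,X_n,C_1,\dots,C_n$ be independent positive variables, whose dependence on $n$ is suppressed. We observe $Z_i=X_i\wedge C_i$ and $\delta_i=1\{X_i\le C_i\}$. The survival functions $\bF_i$ of $X_i$ and $\bG_i$ of $C_i$ are continuous, and the $X_i$ have a common right endpoint $x^*\le\infty$. We allow $C_i=\infty$. Write
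\[
\Lambda_i=-\log\bF_i,\qquad \Gamma_i=-\log\bG_i,\qquad \bH_i=\bF_i\bG_i,\qquad \uH=\min_{i\le n}\bH_i,
\]
and suppose that $\inf_n\uH(x)>0$ for every $x<x^*$. Cumulative hazards are identified with measures, so that $\Lambda_i(y,x]=\Lambda_i(x)-\Lambda_i(y)$.

The targets are heteroscedastic extremes: uniformly in $i$ and $n$,
\begin{equation}\label{eq:model}
\bF_i(x)/\bF(x)\to c_F(i/n),\qquad x\uparrow x^*.
\end{equation}
Here $\bF=e^{-\Lambda}$ is a continuous survival function and $c_F$ is a continuous, strictly positive density on $[0,1]$. We denote its modulus of continuity by $\omega$.

\subsection{Symmetric redistribution}
Choose an integer $m\le n$ and a number $a\ge3$. Split the indices into \emph{cells}
\[
B_b=\{i:(b-1)/m<i/n\le b/m\},\qquad b=1,\dots,m,
\]
which are treated separately. Each observation carries a right-continuous weight $w_i(y)$, with $w_i(0)=1$, which changes only at the observed values in its cell.

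Let $r$ be the size of the risk set $\{i\in B_b:Z_i\ge y\}$. If $r\ge3$, put
\[
\ell=r\wedge\lceil a\log^2(e|B_b|/r)\rceil .
\]
List the risk set by increasing index and cut it into $\lfloor r/\ell\rfloor$ consecutive \emph{groups} of size $\ell$, the last of which also takes the remainder. For distinct members $j,l$ of a group $g$ of size $q$, define
\begin{equation}\label{eq:t}
t_{jl}(y)=\frac{w_j(y-)+w_l(y-)}{q-2}-\frac{\sum_{i\in g}w_i(y-)}{(q-1)(q-2)} .
\end{equation}
Set $t_{jl}=0$ for all other pairs, and whenever $r\le2$. The update rule is as follows. \emph{At $y=Z_j$ the weight $w_j$ drops to zero. If $\delta_j=0$, then $t_{jl}(y)$ is added to every other weight $w_l$.}

Within each group,
\begin{equation}\label{eq:tprop}
t_{jl}=t_{lj},\qquad \sum_lt_{jl}=w_j,\qquad \sum_{j,l\in g}t_{jl}^2\le\frac6q\sum_{i\in g}w_i^2 .
\end{equation}
So censoring conserves mass, and for equal weights the rule is that of \citet{Efron}. Individual weights may become negative. The matrix~\eqref{eq:t} also appears, for a different purpose, in the $U$-centering of \citet{SR}.

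\subsection{Scedasis estimators}
Let $T=Z_{n:n-k}$ be the $(k+1)$th largest observation. We estimate $C_F$ by
\[
\hC(s)=\frac{\sum_{i\le ns}w_i(T)}{\sum_{i\le n}w_i(T)},\qquad s\in\{0,1/m,\dots,1\},
\]
interpolated linearly. Ratios with denominator zero are set to zero. Without censoring, $\hC$ agrees on the grid with the estimator of \citet{EHZ}.

Let $k_b$ be the number of $i\in B_b$ with $Z_i>T$, and let $d_b$ be the number of these with $\delta_i=1$. With $\Delta_b\hC=\hC(b/m)-\hC((b-1)/m)$, a kernel $K$ and a bandwidth $h$, define
\[
\hat\sigma^2\Big(\frac bm\Big)=\sum_{j\le b}(\Delta_j\hC)^2\frac{d_j}{k_j^2},\qquad
\hat c(s)=\frac1h\int_0^1K\Big(\frac{s-t}h\Big)\hC(\dd t),\qquad
\hat\gamma=\frac{\sum_{Z_i>T}\log(Z_i/T)}{\sum_bd_b}.
\]
The last of these is the censored Hill estimator of \citet{BGDF} and \citet{EFG}.

\section{Main results}\label{sec:main}

We first state the survival decomposition, then the limit theory, and finally the two optimality results. The symbols $\lesssim$ and $\asymp$ denote one- and two-sided inequalities up to constants, and $W$ is a standard Wiener process.

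\subsection{Assumptions}
The first condition compares the hazards at different design points.

\begin{condition}\label{c1}
There are $\alpha,\beta\in[0,1]$, a bounded non-increasing function $A$ and an atomless, locally finite measure $\nu$ on $[0,x^*)$ such that, for $i\ne j$ and $y\le x<x^*$,
\[
|\Lambda_i(y,x]-\Lambda_j(y,x]|\le\Big|\frac{i-j}n\Big|^\alpha A(y),\qquad
|\Gamma_i(y,x]-\Gamma_j(y,x]|\le\Big|\frac{i-j}n\Big|^\beta\nu(y,x].
\]
\end{condition}

The second is the usual quantification of~\eqref{eq:model}.

\begin{condition}\label{c2}
For all $i$ and $x<x^*$ we have $|\log\{\bF_i(x)/(c_F(i/n)\bF(x))\}|\le A(x)$, and $A(x)\to0$ as $x\uparrow x^*$.
\end{condition}

For the censoring tails we use either a general assumption or proportionality as in \citet{BH}.

\begin{condition}\label{c3}
The measure $\nu$ is bounded by a finite measure plus a multiple of $\Lambda$. There is a continuous $p:[0,1]\to(0,1]$ such that $p_i(x):=\PP(\delta_i=1\mid Z_i>x)\to p(i/n)$ as $x\uparrow x^*$, uniformly in $i$ and $n$.
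\end{condition}

\begin{condition}\label{c4}
The measure $\nu$ is finite and $\beta>0$. There are a continuous survival function $\bG$ and a continuous, strictly positive $c_G$ on $[0,1]$ such that $\bG_i(x)/\bG(x)\to c_G(i/n)$ uniformly as $x\uparrow x^*$. With $\bH=\bF\,\bG$, we have $\int_x^{x^*}\bG\,\dd F/\bH(x)\to p\in(0,1]$.
\end{condition}

Condition~\ref{c4} implies Condition~\ref{c3} with constant $p$ (Lemma~\ref{lem:tail}). In asymptotic statements about a given array, $A$ and $\nu$ do not depend on $n$.

\begin{remark}[Examples]\label{rem:ex}
(i) If the censoring laws are identical, or there is no censoring, then Condition~\ref{c1} follows from Condition~\ref{c2}, with $\alpha=0$, $\beta=1$, $\nu=0$ and $4A$ in place of $A$.

(ii) Let $\bF_i(x)=\bF(x/c_F(i/n)^\gamma)$ with $c_F$ Lipschitz. Suppose that $t\mapsto\Lambda(e^t)$ has derivative tending to $1/\gamma$ at infinity and second derivative $O(e^{-c|t|})$ for some $c>0$. Let the $\bG_i$ have the same form. By the mean value theorem, Conditions~\ref{c1}, \ref{c2} and \ref{c4} hold with $\alpha=\beta=1$ and $A\lesssim\uH^\rho$ for some $\rho>0$. This covers the Lomax, Fr\'echet and Burr models of \citet{BH}.

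(iii) Let $\bF_i(x)=(1+x/c_F(i/n))^{-1}$ and $\bG_i(x)=(1+x)^{-\chi(i/n)}$, with $c_F$ and $\chi\ge0$ Lipschitz. Conditions~\ref{c1}--\ref{c3} hold with $\alpha=\beta=1$, $A(x)\asymp1/(1+x)$ and $p=1/(1+\chi)$. Old claims can then be uncensored while recent ones are heavily censored, which proportional censoring tails rule out.
\end{remark}

\subsection{Survival decomposition}
Let $M_i(x)=\delta_i1\{Z_i\le x\}-\Lambda_i(x\wedge Z_i)$. Martingales and stopping times refer to the usual filtration generated by the observations up to level $x$. Fix $u<x^*$ and define
\[
\xi_i(x)=\int_0^x\frac{\dd M_i}{\bH_i},\qquad V_b(x)=\sum_{i\in B_b}w_i(x)\frac{\bF_i(u)}{\bF_i(x)},\qquad \bar r_b(x)=\sum_{i\in B_b}\bH_i(x).
\]
The process $V_b$ runs from the estimand $\sum_{B_b}\bF_i(u)$ at $x=0$ to its estimator $\sum_{B_b}w_i(u)$ at $x=u$. With $\theta=(\alpha+\beta)\wedge\frac12$, put
\begin{gather*}
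\kappa=\min_b\bar r_b(u),\qquad \eta=m^{-\beta}\nu(0,u],\qquad
D=\int_0^uA\,\Big\{1\wedge\frac{a\log^2(e/\uH)}{n\uH}\Big\}^{\theta}\dd\nu,\\
\varepsilon=\eta+\frac1a+\frac1\kappa+m^{-2\alpha}\max_i\bH_i(u)\int_0^uA^2\,\dd(1/\bH_i).
\end{gather*}

\begin{theorem}\label{thm:dec}
Assume Condition~\ref{c1}, $\kappa\ge6$ and $A(0)\vee\eta\le L$. On an event $\Omega$ with $\PP(\Omega^c)\lesssim me^{-\kappa/48}$, for all $b$ and $x\le u$,
\[
V_b(x)=\sum_{i\in B_b}\bF_i(u)\{1-\xi_i(x)\}+R_b(x)+R_b^*(x).
\]
Here $R_b$ is a centered martingale depending only on the observations in $B_b$, and
\[
\EE R_b(u)^2\lesssim\varepsilon\,\frac{V_b(0)^2}{\bar r_b(u)},\qquad
\Big\|\sup_{x\le u}|R_b^*(x)|\Big\|_2\lesssim D\,V_b(0).
\]
Moreover, $\|1_\Omega\sum_{i\in B_b}|w_i(S)|\bF_i(u)/\bF_i(S)\|_2\lesssim V_b(0)$ for every stopping time $S\le u$. The constants depend only on $L$.
\end{theorem}

The variable $-\bF_i(u)\xi_i(u)$ is the influence function of a Kaplan--Meier estimator computed from replicates of the $i$th observation. The theorem recovers these terms although each law is sampled only once.

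\subsection{Limit theory for the scedasis}
Choose $u_n(t)$ with $\sum_i\bH_i(u_n(t))=tk$, and write $u_n=u_n(1)$. The effective number of extremes and the variance function are
\[
k^*=\frac{n^2}{\sum_i1/\bH_i(u_n)}\le k,\qquad
\sigma_n^2(s)=\frac1{n^2}\sum_{i\le ns}\frac{c_F(i/n)^2\,p(i/n)}{\bH_i(u_n)},
\]
so that $\sigma_n^2(1)\asymp1/k^*$. With $\kappa,\eta,D$ evaluated at $u=u_n(1/2)$, we require
\begin{equation}\label{eq:rates}
a,\ m,\ \frac nk,\ \frac\kappa{\log m}\to\infty,\qquad \eta\to0,\qquad
\sqrt{k^*}\Big\{A(u_n(2))+D+\omega(1/n)+\frac{\omega(1/m)}m\Big\}\to0 .
\end{equation}

\begin{theorem}\label{thm:main}
Assume Conditions~\ref{c1}--\ref{c3} and~\eqref{eq:rates}.
\begin{enumerate}
\item[(a)] Let $\mathbb B_n$ be the linear interpolation of $W(\sigma_n^2(s))-C_F(s)W(\sigma_n^2(1))$ between the points $s=b/m$. The bounded Lipschitz distance between the laws of $\sqrt{k^*}(\hC-C_F)$ and $\sqrt{k^*}\,\mathbb B_n$ on $C[0,1]$ tends to zero.
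\item[(b)] Let $\epsilon\in(0,1)$, let $W$ be independent of the data, and let $\hat q$ be the conditional $(1-\epsilon)$-quantile of
\[
\max_b\big|W(\hat\sigma^2(b/m))-\hC(b/m)W(\hat\sigma^2(1))\big| .
\]
Then $\PP(\|\hC-C_F\|_\infty\le\hat q)\to1-\epsilon$ and $\hat q=O_\PP(1/\sqrt{k^*})$.
\end{enumerate}
\end{theorem}

Thus $\hC\pm\hat q$ is an asymptotically exact confidence band. Rejecting $c_F\equiv1$ when the identity leaves the band gives a test of asymptotic level $\epsilon$, consistent against every fixed alternative satisfying the conditions.

In Remark~\ref{rem:ex}(iii), take $n\uH(u_n)\asymp n^\varsigma$, $m\asymp n^{\varsigma/2}$ and $a\asymp\log n$. Then $\kappa\asymp n^{\varsigma/2}$, $k^*\lesssim n^{3\varsigma/2}$ and $\eta\lesssim(\log n)/m$, while $A(u_n(2))+D\lesssim n^{-c}$ with $c>0$ independent of $\varsigma\le1/2$. So~\eqref{eq:rates} holds for small $\varsigma>0$. Under proportional censoring tails, there is a universal choice of $m$.

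\begin{corollary}\label{cor:prop}
Assume Conditions~\ref{c1}, \ref{c2} and \ref{c4}. Let $m=\lceil\sqrt k\rceil$ and $a,k,n/k\to\infty$, and suppose that $\sqrt k\{A(u_n(2))+D+\omega(1/n)\}\to0$. Then, in $C[0,1]$,
\[
\sqrt k(\hC-C_F)\rightsquigarrow\mathbb B:=W\circ\sigma^2-C_F\,W(\sigma^2(1)),\qquad
\sigma^2(s)=p\mu\int_0^s\frac{c_F}{c_G},\quad \mu=\int_0^1c_Fc_G .
\]
\end{corollary}

\begin{remark}
For identical censoring laws $D=0$, the rate conditions on $k$ are those of \citet{EHZ}, and $\mathbb B$ is $\sqrt p$ times a Brownian bridge at time $C_F$. The case $p=1$ includes their limit. For this homoscedastic setting \citet{BH} note that the uncensored estimator can be applied to the $Z_i$. At the same $k$, our estimator has $p$ times its asymptotic variance, without using the homoscedasticity.
\end{remark}

The next lemma identifies admissible tuning sequences. For $\rho>0$, write
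\[
\lambda=\min\Big\{\frac\rho{2\rho+1},\ \alpha+\beta\Big\}.
\]

\begin{lemma}\label{lem:tuning}
If $\nu$ is finite and $A\lesssim\uH^\rho$, then $A(u_n(2))\lesssim(k/n)^\rho$ and $D\lesssim(a/n)^\lambda$. If also $c_F$ is Lipschitz, the rate conditions of Corollary~\ref{cor:prop} hold for every $k\to\infty$ with $k=o(n^{2\lambda})$, provided $a\to\infty$ slowly enough.
\end{lemma}

We turn to the scedasis function itself, the tail index and extreme quantiles.

\begin{proposition}\label{prop:further}
Assume the conditions of Corollary~\ref{cor:prop}.
\begin{enumerate}
\item[(a)] $\max_b|m\Delta_b\hC-c_F(b/m)|\to0$ in probability. In particular, $\hC$ is increasing with probability tending to one.
\item[(b)] Let $c_F$ have a Lipschitz derivative, let $K$ be a continuous symmetric density on $[-1,1]$, and let $kh^2\to\infty$ and $kh^5\to0$. For $s\in(0,1)$,
\[
\sqrt{kh}\{\hat c(s)-c_F(s)\}\rightsquigarrow N(0,v(s)),\qquad v(s)=p\mu\frac{c_F(s)}{c_G(s)}\int K^2 .
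\]
\item[(c)] Let $x^*=\infty$, $\gamma>0$ and $|\gamma\Lambda(y,x]-\log(x/y)|\le A_2(y)\{1+\log(x/y)\}$ for $1\le y\le x$, where $A_2$ is non-increasing and $\sqrt kA_2(u_n(2))\to0$. Then $\sqrt k(\hat\gamma-\gamma)\rightsquigarrow N(0,\gamma^2/p)$, asymptotically independently of $\hC$ and of $\hat c(s)$.
\item[(d)] Under the assumptions of (b) and (c), let $\bF_{\lfloor ns\rfloor}(x_n)=t_n$, where $L_n=\log(\bF(u_n)/t_n)\to\infty$ and $\sqrt hL_n\to\varrho<\infty$. Then $\hat x_n=T\{\hat c(s)\sum_iw_i(T)/(nt_n)\}^{\hat\gamma}$ satisfies
\[
\sqrt{kh}\log(\hat x_n/x_n)\rightsquigarrow N\big(0,\gamma^2\{v(s)/c_F(s)^2+\varrho^2/p\}\big).
\]
\end{enumerate}
\end{proposition}

\subsection{Efficiency and minimax rate}
Choosing $k$ amounts to trusting proportionality above $u_n$ but not below it. We therefore consider local alternatives which leave the censoring laws, and all hazards above $u_n$, unchanged. For Lipschitz $\phi:[0,1]\to\mathbb R$ and large $n$, let $\PP_n^\phi$ be the law of the data when $\Lambda_i$ is replaced by
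\[
\dd\Lambda_i^\phi=\{1-k^{-1/2}\phi(i/n)g_n\}\,\dd\Lambda_i,\qquad g_n(y)=\frac{\bH(u_n)}{\bH(y)}1\{y\le u_n\}.
\]
The perturbed tails are again proportional, with integrated scedasis
\[
C_n^\phi(s)=\lim_{x\uparrow x^*}\sum_{i\le ns}\bF_i^\phi(x)\Big/\sum_{i\le n}\bF_i^\phi(x).
\]
An estimator $\widetilde C$ is \emph{regular} if $\sqrt k(\widetilde C-C_n^\phi)$ converges weakly under $\PP_n^\phi$, in $\ell^\infty[0,1]$, to a tight limit that does not depend on $\phi$.

\begin{theorem}\label{thm:eff}
Under the conditions of Corollary~\ref{cor:prop}, $\hC$ is regular. The limit of any regular estimator is distributed as $\mathbb B$ plus an independent process.
\end{theorem}

The last result also optimizes over the threshold. Fix $\alpha,\beta\in[0,1]$, $\rho>0$ and $L\ge2$. Let $\mathcal P_n$ consist of the models for $n$ observations that satisfy Conditions~\ref{c1} and~\ref{c2} with $A=L\uH^\rho$, $\nu[0,x^*)\le L$, and an $L$-Lipschitz density $c_F$ with values in $[1/L,L]$.

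\begin{theorem}\label{thm:minimax}
The minimax rate for $C_F$ over $\mathcal P_n$ is $n^{-\lambda}$, in the following sense.
\begin{enumerate}
\item[(a)] If $\lambda>0$, $k=\lceil n^{2\lambda}\rceil$, $m=\lceil\sqrt k\rceil$ and $a=3$, then $\|\hC-C_F\|_\infty=O_\PP(n^{-\lambda})$ uniformly over $\mathcal P_n$.
\item[(b)] There is $c>0$ such that, for every test in $\mathcal P_n$ of $c_F\equiv1$ against $|C_F(1/2)-1/2|\ge2cn^{-\lambda}$, the two maximal error probabilities sum to at least $1/2$. Hence every estimator satisfies
\[
\sup_{\mathcal P_n}\PP\big(|\widetilde C(1/2)-C_F(1/2)|\ge cn^{-\lambda}\big)\ge1/4 .
\]
\end{enumerate}
\end{theorem}

The exponent $2\lambda$ in Lemma~\ref{lem:tuning} therefore cannot be increased by any method. The bound $n^{-(\alpha+\beta)}$ is proved with smooth $c_F$ and $c_G$, and with tails that are exactly proportional beyond a fixed point. Taking $\alpha=\beta=0$ shows that even these assumptions do not allow consistent estimation of the scedasis.

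\section{Discussion}\label{sec:disc}

\subsection{Why a condition on the bulk is needed}
If both tails are exactly proportional above $u_n$, the exceedances of $u_n$ depend on $c_F$ only through $c_Fc_G$. The two factors can be separated only by recording how observations left the risk set below $u_n$, all the way down to zero. For this reason Condition~\ref{c1} concerns the whole half-line. The variance comes from levels near $u_n$, where data are scarce, whereas most of the heterogeneity lies in the bulk, where data are plentiful. Groups of level-dependent width exploit this difference.

\subsection{Scope}
Condition~\ref{c1} requires no derivatives, but it compares censoring hazards in total variation. It neither implies nor follows from the smoothness condition of \citet{BH}. Unlike them, we take the scedasis functions to be positive at the endpoints, and we answer their questions with a new estimator rather than with the Beran ratio. Theorem~\ref{thm:eff} is a statement for a given threshold. We do not treat a data-driven choice of $k$, serial dependence or numerical performance.

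\appendix
\section{Proofs of main results}

We first prove the survival decomposition and transfer it to the random threshold. The limit theorems and the upper bound then follow, and the lower bounds come last.

Let $Y_i(y)=1\{Z_i\ge y\}$, $N_i(y)=\delta_i1\{Z_i\le y\}$ and $N_i^c(y)=(1-\delta_i)1\{Z_i\le y\}$. The processes $M_i=N_i-\int Y_i\,\dd\Lambda_i$ and $M_i^c=N_i^c-\int Y_i\,\dd\Gamma_i$ are mutually orthogonal martingales, with predictable variations $\int Y_i\,\dd\Lambda_i$ and $\int Y_i\,\dd\Gamma_i$ \citep[Chapter~II]{ABGK}. Since $\dd(1/\bH_i)=\dd(\Lambda_i+\Gamma_i)/\bH_i$, for $y\le x$,
\begin{equation}\label{eq:xi}
|\xi_i(x)|\le\frac1{\bH_i(x)},\qquad
\EE\{\xi_i(x)-\xi_i(y)\}^2=\int_y^x\frac{\dd\Lambda_i}{\bH_i}\le\frac1{\bH_i(x)}-\frac1{\bH_i(y)} .
\end{equation}

\subsection{Proof of Theorem~\ref{thm:dec} (Survival decomposition)}

We begin with~\eqref{eq:tprop}. Let $\bar w$ be the mean weight in the group and $\tilde w_j=w_j-\bar w$. Then $t_{jl}=\bar w/(q-1)+(\tilde w_j+\tilde w_l)/(q-2)$ for $j\ne l$. Since $\sum\tilde w_j=0$, the $j$th row sum is $w_j$, and
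\[
\sum_{j,l}t_{jl}^2=\frac{q\bar w^2}{q-1}+\frac2{q-2}\sum_j\tilde w_j^2\le\frac2{q-2}\sum_jw_j^2\le\frac6q\sum_jw_j^2 .
\]

Fix a cell $B$ of size $n_B$, drop the index $b$, and pick a reference index $o\in B$. By Condition~\ref{c1}, for $i\in B$ and on $[0,u]$,
\begin{equation}\label{eq:cell}
\bF_i\asymp\bF_o,\qquad \bG_i\asymp\bG_o,\qquad |\bG_i/\bG_o-1|\lesssim\eta,\qquad |\dd(\Gamma_i-\Gamma_o)|\le m^{-\beta}\dd\nu .
\end{equation}
The groups and the $t_{jl}$ are predictable. The weights are bounded by a constant depending on $n$, so all local martingales below are square-integrable martingales. In integrands, weights are understood as left limits.

\emph{Step 1: the risk set.} Let $r(y)=\sum_{i\in B}Y_i(y)$, and let $\tau$ be the infimum of the $x$ with $r(x+)/\bar r(x)\notin(1/2,2)$. Choose $u=x_0\ge x_1\ge\dots\ge x_J=0$ with $\bar r(x_j)=n_B\wedge(5/4)^j\bar r(u)$. By Chernoff's inequality,
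\[
\PP\big(|r(x_j+)/\bar r(x_j)-1|>1/4\big)\le2e^{-\bar r(x_j)/48},
\]
and the probability is zero when $\bar r(x_j)=n_B$. If none of these events occurs, monotonicity gives $r(x+)/\bar r(x)\in[3/5,25/16]$ on $[0,u]$. Hence $\PP(\tau\le u)\lesssim e^{-\kappa/48}$. Let $\Omega$ be the event that $\tau>u$ in every cell. For $y\le\tau\wedge u$ we have $r(y)\ge\kappa/2\ge3$ and
\begin{equation}\label{eq:ell}
r(y)\asymp n_B\bH_o(y),\qquad \ell(y)\asymp\{n_B\bH_o(y)\}\wedge\{a\log^2(e/\bH_o(y))\}.
\end{equation}

\emph{Step 2: the weights are close to $1/\bG_o$.} Put $v_i=\bG_ow_i$, $\tilde t_{jl}=\bG_ot_{jl}$, and
\[
Q_l(x)=1\{Z_l>x\}\frac{(v_l(x)-1)^2}{\bH_l(x)},\qquad Q=\sum_{l\in B}Q_l .
\]
By~\eqref{eq:cell} and~\eqref{eq:ell},
\begin{equation}\label{eq:v2}
\sum_iY_i(y)\{v_i(y-)^2+1\}\lesssim\bH_o(y)\{Q(y-)+n_B\},\qquad y\le\tau\wedge u .
\end{equation}
Before $Z_l$, we have $\dd v_l=-v_l\,\dd\Gamma_o+\sum_j\tilde t_{jl}\,\dd N_j^c$. Therefore
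\[
\dd Q_l=-\frac{(v_l-1)^2}{\bH_l}\dd(M_l+M_l^c)+\frac{Y_l}{\bH_l}\Big[-2(v_l-1)v_l\,\dd\Gamma_o+\sum_j\{2(v_l-1)\tilde t_{jl}+\tilde t_{jl}^2\}\dd N_j^c\Big].
\]
By~\eqref{eq:tprop}, $\sum_j\tilde t_{jl}=v_l$. So on $[0,\tau\wedge u]$ the process $Q_l$ is a centered martingale plus $U_l$, where
\[
\dd U_l=\frac1{\bH_l}\sum_j\big\{2(v_l-1)\tilde t_{jl}\,\dd(\Gamma_j-\Gamma_o)+\tilde t_{jl}^2\,\dd\Gamma_j\big\}.
\]
In a group $g$, \eqref{eq:tprop} and the Cauchy--Schwarz inequality give
\[
\sum_{j,l\in g}|v_l-1||\tilde t_{jl}|\lesssim\sum_{i\in g}(v_i^2+1),\qquad \sum_{j,l\in g}\tilde t_{jl}^2\le\frac6\ell\sum_{i\in g}v_i^2 .
\]
With~\eqref{eq:cell}--\eqref{eq:v2}, this yields $\sum_l|\dd U_l|\lesssim\{Q(y-)+n_B\}\dd\zeta$ for the deterministic atomless measure
\[
\dd\zeta=m^{-\beta}\dd\nu+\Big\{\frac1{n_B\bH_o}+\frac1{a\log^2(e/\bH_o)}\Big\}\dd\Gamma_o .
\]
Since $\dd\Gamma_o\le\dd\log(1/\bH_o)$, we have $\zeta(0,u]\lesssim\eta+1/\kappa+1/a$, which is bounded and at most $\varepsilon$. Gronwall's inequality gives $\EE Q(x\wedge\tau)\lesssim n_B$ for $x\le u$. Set $e_l=\EE\int_0^{\tau\wedge u}|\dd U_l|$. By optional stopping, for every stopping time $S\le u$,
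\begin{equation}\label{eq:Q}
\EE Q_l(S\wedge\tau)\le e_l,\qquad \sum_le_l\lesssim n_B(\varepsilon\wedge1).
\end{equation}

\emph{Step 3: the exact identity.} Let $\pi_i(y)=\bF_i(u)/\bF_i(y)$, so that $\dd\pi_i=\pi_i\,\dd\Lambda_i$. When $j$ is censored, $V$ jumps by $\Delta_j=\sum_lt_{jl}(\pi_l-\pi_j)$. Thus, on $[0,\tau\wedge u]$,
\[
\dd V=-\sum_iw_i\pi_i\,\dd M_i+\sum_j\Delta_j\,\dd M_j^c+\sum_j\Delta_j\,\dd\Gamma_j .
\]
We have $w_i\pi_i=\bF_i(u)w_i\bG_i/\bH_i$, and we symmetrize the last sum using $t_{jl}=t_{lj}$. This gives the asserted decomposition on $\Omega$, with
\begin{align*}
R(x)&=-\sum_i\bF_i(u)\int_0^{x\wedge\tau}\frac{w_i\bG_i-1}{\bH_i}\,\dd M_i+\sum_j\int_0^{x\wedge\tau}\Delta_j\,\dd M_j^c,\\
R^*(x)&=-\frac12\sum_{j,l}\int_0^{x\wedge\tau}t_{jl}\,(\pi_j-\pi_l)\,\dd(\Gamma_j-\Gamma_l).
\end{align*}

\emph{Step 4: the martingale remainder.} By~\eqref{eq:cell}, $(w_i\bG_i-1)^2\lesssim(v_i-1)^2+\eta^2$. By~\eqref{eq:Q} and~\eqref{eq:xi}, the second moment of the first sum in $R(u)$ is at most a constant times
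\[
\sum_i\bF_i(u)^2(e_i+\eta^2)\int_0^u\frac{\dd\Lambda_i}{\bH_i}\lesssim\varepsilon\,\frac{n_B\bF_o(u)^2}{\bH_o(u)} .
\]
Condition~\ref{c1} gives
\begin{equation}\label{eq:pi}
|\pi_j-\pi_l|\lesssim\pi_oA\,|(j-l)/n|^\alpha .
\end{equation}
By Cauchy--Schwarz, \eqref{eq:tprop} and~\eqref{eq:v2},
\[
\sum_j\Delta_j^2\lesssim m^{-2\alpha}A^2\pi_o^2\sum_iw_i^2\lesssim m^{-2\alpha}A^2\bF_o(u)^2\frac{Q(y-)+n_B}{\bH_o}.
\]
Also $\dd\Gamma_j/\bH_o\le\dd(1/\bH_o)+m^{-\beta}\dd\nu/\bH_o(u)$. Hence the second sum in $R(u)$ obeys the same bound as the first. Since $n_B\bF_o(u)^2/\bH_o(u)\asymp V(0)^2/\bar r(u)$, this is the claim for $R$.

\emph{Step 5: the bias.} Let $s_g$ be the largest index difference in group $g$, divided by $n$. There are between $r/(2\ell)$ and $r/\ell$ groups, each of size $q_g<2\ell$, and $\sum_gs_g\le n_B/n$. As $2\theta\le1$, Jensen's inequality and~\eqref{eq:ell} give
\[
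\sum_gq_gs_g^{2\theta}\lesssim r\Big(\frac{\ell n_B}{rn}\Big)^{2\theta}\lesssim r\,z^{2\theta},\qquad z=1\wedge\frac{a\log^2(e/\uH)}{n\uH}.
\]
By~\eqref{eq:tprop}, $\sum_{j,l\in g}|t_{jl}|\le(6q_g\sum_{i\in g}w_i^2)^{1/2}$. Now use~\eqref{eq:pi}, Condition~\ref{c1}, $s_g^{\alpha+\beta}\le s_g^\theta$, Cauchy--Schwarz over the groups, and~\eqref{eq:v2}:
\[
|\dd R^*|\lesssim\pi_oAz^\theta\Big(r\sum_iw_i^2\Big)^{1/2}\dd\nu\lesssim\bF_o(u)Az^\theta\{n_B(Q(y-)+n_B)\}^{1/2}\dd\nu .
\]
Minkowski's integral inequality and~\eqref{eq:Q} give the claim for $R^*$. In the same way, on $\Omega$,
\[
\sum_i|w_i(S)|\pi_i(S)\lesssim\bF_o(u)\{n_B(Q(S)+n_B)\}^{1/2},
\]
and~\eqref{eq:Q} gives the last assertion. \qed

\subsection{Passing to the random threshold}

\begin{lemma}\label{lem:tail}
Assume Conditions~\ref{c1} and~\ref{c2}. Then Condition~\ref{c4} implies Condition~\ref{c3} with constant $p$. Under Condition~\ref{c3}, uniformly in $i$ and $n$ as $x\uparrow x^*$,
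\begin{equation}\label{eq:var}
\bH_i(x)\int_0^x\frac{\dd\Lambda_i}{\bH_i}-p(i/n)\to0,\qquad \bH_i(x)\int_0^xA^2\,\dd(1/\bH_i)\to0 .
\end{equation}
If moreover $k,n/k\to\infty$ and $u^\pm=u_n(1\mp k^{-1/4})$, then $u^-\to x^*$, $\PP(u^-<T\le u^+)\to1$ and $\min_i\bH_i(u^+)/\bH_i(u^-)\to1$.
\end{lemma}

\begin{proof}
Under Condition~\ref{c4}, $p_i(x)\bH_i(x)=\{c_G(i/n)+o(1)\}\int_x^{x^*}\bG\,\dd F_i$. Integration by parts gives
\[
\int_x^{x^*}\bG\,\dd F_i=\bG(x)\bF_i(x)-\int_x^{x^*}\bF_i\,\dd G=c_F(i/n)\int_x^{x^*}\bG\,\dd F+o(\bH(x)),
\]
which proves the first claim. Next, $\bH_i\,\dd\Lambda_i=-\dd(p_i\bH_i)$, so
\[
\int_0^x\frac{\dd\Lambda_i}{\bH_i}=p_i(0)-\frac{p_i(x)}{\bH_i(x)}+2\int_0^xp_i\,\dd(1/\bH_i).
\]
The measure $\bH_i(x)\,\dd(1/\bH_i)$ on $[0,x]$ has mass $1-\bH_i(x)\to1$. It gives a fixed interval $[0,x_0]$ mass at most $\bF_i(x)/\bF_i(x_0)\to0$. Both limits are uniform, and~\eqref{eq:var} follows.

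We have $u^-\to x^*$ because $\uH(u^-)\le2k/n$. The number of observations above $u^\pm$ has mean $k\mp k^{3/4}$ and variance at most $2k$, so Chebyshev's inequality locates $T$. Finally let $I=(u^-,u^+]$. Since $\sum_i\bH_i(u^+)/\sum_i\bH_i(u^-)\to1$, some index $j=j_n$ has $\Lambda_j(I)+\Gamma_j(I)\to0$. Condition~\ref{c2} gives $\Lambda(I)\to0$ and $\max_i\Lambda_i(I)\to0$. Condition~\ref{c3} then gives $\nu(I)\to0$, and Condition~\ref{c1} gives $\max_i\Gamma_i(I)\to0$.
\end{proof}

Put $\psi_b=\sum_{i\in B_b}w_i(T)/(n\bF(T))$, so that $\Delta_b\hC=\psi_b/\sum_j\psi_j$.

\begin{lemma}\label{lem:cell}
Let $u^-\le u^+<x^*$ be any levels. Assume Condition~\ref{c2}, $c_F\le L$, and the hypotheses of Theorem~\ref{thm:dec} at $u=u^+$. On $\Omega'=\Omega\cap\{u^-\le T\le u^+\}$,
\begin{equation}\label{eq:psi}
\psi_b=\frac1n\sum_{i\in B_b}c_F(i/n)\{1-\xi_i(u^-)\}+E_b+E_b^*,
\end{equation}
where $\|1_{\Omega'}E_b^*\|_2\lesssim\{A(u^-)+D\}/m$ and, for all real $\phi_1,\dots,\phi_m$,
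\begin{equation}\label{eq:max}
\EE\max_b\Big|\sum_{j\le b}\phi_jE_j\Big|^2\lesssim\frac1{n^2}\sum_b\phi_b^2\sum_{i\in B_b}\Big\{\frac{\varepsilon+A(u^+)^2}{\bH_i(u^+)}+\frac1{\bH_i(u^+)}-\frac1{\bH_i(u^-)}\Big\}.
\end{equation}
The constants depend only on $L$.
\end{lemma}

\begin{proof}
Let $S=T\wedge u^+$, a stopping time, and $c_i=\bF_i(u^+)/\bF(u^+)=c_F(i/n)+O(A(u^+))$. Define $E_b=\widetilde R_b(S)$, where
\[
\widetilde R_b(x)=\frac{R_b(x)}{n\bF(u^+)}-\frac1n\sum_{i\in B_b}\{c_i\xi_i(x)-c_F(i/n)\xi_i(x\wedge u^-)\}.
\]
These are independent centered martingales, so $\max_b|\sum_{j\le b}\phi_j\widetilde R_j(x)|^2$ is a submartingale in $x$. Optional stopping in $x$, followed by Doob's inequality in $b$, bounds the left side of~\eqref{eq:max} by $4\sum_b\phi_b^2\EE\widetilde R_b(u^+)^2$. Now apply Theorem~\ref{thm:dec} and~\eqref{eq:xi}.

On $\Omega'$, Condition~\ref{c2} gives $\bF(u^+)/\bF(T)=\{1+O(A(u^-))\}\bF_i(u^+)/\bF_i(T)$. By the last assertion of Theorem~\ref{thm:dec}, $1_{\Omega'}\{\psi_b-V_b(S)/(n\bF(u^+))\}$ has $L^2$ norm $O(A(u^-)/m)$. The other contributions to $E_b^*$ are $R_b^*(S)/(n\bF(u^+))$ and $n^{-1}\sum_{B_b}\{c_i-c_F(i/n)\}$, which have the required size.
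\end{proof}

\subsection{Proof of Theorem~\ref{thm:main} (Gaussian approximation and bands)}

Take $u^\pm$ from Lemma~\ref{lem:tail}. The quantities $1/\kappa$, $\eta$ and $D$ increase with $u$, so~\eqref{eq:rates} holds at $u^+$ as well. Hence $\PP(\Omega')\to1$ and $\varepsilon\to0$, and the braces in~\eqref{eq:max} are $o(1/\bH_i(u_n))$ uniformly in $i$. Also $k^*\ge n\uH(u_n)\gtrsim m\kappa\to\infty$.

(a) Let $\mathbb L_n(s)=-n^{-1}\sum_{i\le ns}c_F(i/n)\xi_i(u^-)$. Sum~\eqref{eq:psi} over the cells. The Riemann sum error is $O(\omega(1/n)+1/n)$, so uniformly in $b$,
\[
\sum_{j\le b}\psi_j=C_F(b/m)+\mathbb L_n(b/m)+o_\PP(1/\sqrt{k^*}).
\]
By Lemma~\ref{lem:tail}, $\operatorname{Var}\mathbb L_n(s)=\{1+o(1)\}\sigma_n^2(s)$ uniformly. Thus $\|\mathbb L_n\|_\infty=O_\PP(1/\sqrt{k^*})$, and taking ratios gives, uniformly on the grid,
\begin{equation}\label{eq:lin}
\hC(s)-C_F(s)=\mathbb L_n(s)-C_F(s)\mathbb L_n(1)+o_\PP(1/\sqrt{k^*}).
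\end{equation}
Linear interpolation changes $C_F$ by at most $\omega(1/m)/m=o(1/\sqrt{k^*})$.

For $i\in B_b$, \eqref{eq:cell} gives $\sigma_n^2(1)\gtrsim|B_b|/(n^2\bH_i(u_n))$. By~\eqref{eq:xi}, the independent centered summands of $\mathbb L_n/\sigma_n(1)$ are therefore uniformly $O(\kappa^{-1/2})$, so Lindeberg's condition holds. By the invariance principle of \citet{Prokhorov}, their polygonal partial sum process, parametrized by the fraction of variance accumulated, converges weakly to $W$. Evaluating it at the times corresponding to the grid, forming the right side of~\eqref{eq:lin} and interpolating is a linear map of norm at most two. These times differ from $\sigma_n^2(b/m)/\sigma_n^2(1)$ by $o(1)$ uniformly. Uniform continuity of $W$ and Brownian scaling give (a).

(b) We first show that
\begin{equation}\label{eq:sig}
\max_b|\hat\sigma^2(b/m)-\sigma_n^2(b/m)|=o_\PP(1/k^*).
\end{equation}
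Write $\bar r_b=\bar r_b(u_n)$. Since $\eta\to0$, $m\to\infty$ and $c_F$ is continuous, the ratios $\bH_i(u_n)/\bH_j(u_n)$ within a cell tend to one uniformly. So the $b$th increment of $\sigma_n^2$ is $\{1+o(1)\}c_F(b/m)^2p(b/m)/(m^2\bar r_b)$.

On $\Omega'$, the counts $k_b$ and $d_b$ lie between the corresponding counts at $u^+$ and $u^-$. Chernoff's inequality and $\kappa/\log m\to\infty$ give $d_b/k_b^2=\{p(b/m)+o_\PP(1)\}/\bar r_b$ uniformly in $b$. Lemma~\ref{lem:cell}, applied to one cell at a time, gives $\max_b\|1_{\Omega'}\{m\psi_b-c_F(b/m)\}\|_2\to0$. Hence
\[
\EE\,1_{\Omega'}\sum_b\frac{|(m\psi_b)^2-c_F(b/m)^2|}{m^2\bar r_b}=o(1/k^*).
\]
As $\sum_b\psi_b\to1$ in probability, \eqref{eq:sig} follows.

For compact $\mathcal K\subset[0,1]^2$ let $\Phi(\mathcal K)=\sup_{(t,c)\in\mathcal K}|W(t)-cW(1)|$, which is pathwise continuous in the Hausdorff metric. Let
\[
\mathcal K_n=\{(\sigma_n^2(b/m)/\sigma_n^2(1),\,C_F(b/m)):0\le b\le m\}.
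\]
Every subsequence has a further subsequence along which $\mathcal K_n$ converges to some $\mathcal K$. Along it, $\|\hC-C_F\|_\infty/\sigma_n(1)\rightsquigarrow\Phi(\mathcal K)$ by (a). By~\eqref{eq:sig}, the conditional law of the simulated maximum, divided by $\sigma_n(1)$, has the same weak limit in probability.

The distribution function of $\Phi(\mathcal K)$ is log-concave, since Gaussian measures are log-concave \citep{Borell}. It is positive on $(0,\infty)$ because $\Phi(\mathcal K)\le2\sup_{[0,1]}|W|$. It vanishes at zero because $\mathcal K$ contains a point $(t,1/2)$, and $W(t)-W(1)/2$ has variance $1/4$. It is therefore continuous, and strictly increasing where it lies in $(0,1)$. So $\hat q/\sigma_n(1)$ converges in probability to its $(1-\epsilon)$-quantile, which proves (b). \qed

\subsection{Proofs of Corollary~\ref{cor:prop}, Lemma~\ref{lem:tuning} and Proposition~\ref{prop:further}}

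\begin{proof}[Proof of Corollary~\ref{cor:prop}]
Under Condition~\ref{c4}, uniformly in $i$ and $t\in[1/2,2]$,
\begin{equation}\label{eq:Hk}
\bH_i(u_n(t))=\{1+o(1)\}\,c_F(i/n)c_G(i/n)\frac{tk}{\mu n}.
\end{equation}
Thus $k^*\asymp k$, $\kappa\asymp\sqrt k$ and $k\sigma_n^2\to\sigma^2$ uniformly. Also $\eta\lesssim m^{-\beta}\to0$. So~\eqref{eq:rates} holds and Theorem~\ref{thm:main}(a) applies.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:tuning}]
The first bound follows from $\uH(u_n(2))\le2k/n$. Since $\lambda\le\theta$ and $\lambda<\rho$,
\[
D\lesssim(a/n)^\lambda\sup_{0<v\le1}v^{\rho-\lambda}\log^{2\lambda}(e/v)\lesssim(a/n)^\lambda .
\]
Finally, $\sqrt k(k/n)^\rho\to0$ is equivalent to $k=o(n^{2\rho/(2\rho+1)})$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:further}]
(a) By Corollary~\ref{cor:prop}, the increments of $\sqrt k(\hC-C_F)$ over intervals of length $1/m$ tend to zero uniformly in probability. Moreover $m/\sqrt k\to1$.

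(b) Let $\phi_b$ be the average of $t\mapsto h^{-1}K((s-t)/h)$ over $((b-1)/m,b/m]$. Then $\hat c(s)=\sum\phi_b\psi_b/\sum\psi_b$, and $\sum\psi_b=1+O_\PP(k^{-1/2})$. For large $n$ we have $\sum\phi_b=m$, and $(h/m)\sum\phi_b^2\to\int K^2$ because $mh\to\infty$. Insert~\eqref{eq:psi}. By the symmetry of $K$, the deterministic part is $c_F(s)+O(h^2+1/m+m/n)$. This error and both remainders are $o_\PP((kh)^{-1/2})$. The linear part, multiplied by $\sqrt{kh}$, has independent centered summands of size $O((kh)^{-1/2})$. Its variance tends to $v(s)$ by~\eqref{eq:var} and~\eqref{eq:Hk}.

(c) Given the history up to $T$, the $k$ remaining observations are independent and follow their laws conditioned on $Z_i>T$. For these, $\vartheta_i=\delta_i-\Lambda_i(T,Z_i]$ has conditional mean zero and variance $p_i(T)$, which tends to $p$ uniformly. Its third absolute moment is bounded, because $(\Lambda_i+\Gamma_i)(T,Z_i]$ is standard exponential. Conditionally, therefore, $k^{-1/2}\sum\vartheta_i\rightsquigarrow N(0,p)$ and $k^{-1}\sum_bd_b\to p$, in probability. By Condition~\ref{c2} and the assumption on $\Lambda$, uniformly in $i$ and $x\ge T$,
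\begin{equation}\label{eq:log}
\log(x/T)=\gamma\Lambda_i(T,x]+o_\PP(k^{-1/2})\{1+\Lambda_i(T,x]\}.
\end{equation}
Hence $\sqrt k(\hat\gamma-\gamma)=-(\gamma/p)k^{-1/2}\sum\vartheta_i+o_\PP(1)$. Asymptotic independence follows because $\hC$ and $\hat c$ are determined by the history up to $T$.

(d) For $i=\lfloor ns\rfloor$ we have $\Lambda_i(T,x_n]=L_n+O_\PP(1)$ and
\[
\log(\hat x_n/T)=\hat\gamma\big[\Lambda_i(T,x_n]+\log\{\hat c(s)/c_F(s)\}+O_\PP(k^{-1/2})\big].
\]
Subtracting~\eqref{eq:log} at $x=x_n$ gives
\[
\sqrt{kh}\log(\hat x_n/x_n)=\varrho\sqrt k(\hat\gamma-\gamma)+\gamma\sqrt{kh}\{\hat c(s)/c_F(s)-1\}+o_\PP(1),
\]
and (b) and (c) apply.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:eff} (Efficiency)}

We use the convolution theorem in the following form \citep[Theorem~3.11.2]{VW}. Let $\phi$ range over a linear subspace of a Hilbert space. Suppose that $\log(\dd\PP_n^\phi/\dd\PP_n^0)=\mathbb S_n(\phi)-\|\phi\|^2/2+o_\PP(1)$, where the finite-dimensional laws of $\mathbb S_n$ converge to those of the isonormal process. Suppose also that $\sqrt k(C_n^\phi-C_n^0)\to\dot C\phi$ in $\ell^\infty[0,1]$ for a continuous linear map $\dot C$. Then every regular limit is the sum of two independent terms. One of them is a tight centered Gaussian process with covariance $\langle\phi_s,\phi_t\rangle$, where $\phi_s$ represents $\phi\mapsto(\dot C\phi)(s)$ in the closure of the subspace.

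The ratios $\bH_i/\bH$ are bounded above and below, and converge uniformly as $x\uparrow x^*$. So~\eqref{eq:var} and its proof give, uniformly in $i$,
\begin{equation}\label{eq:g}
\int g_n\,\dd\Lambda_i\to p,\qquad \int g_n^2\bH_i\,\dd\Lambda_i=\{p+o(1)\}\bH_i(u_n).
\end{equation}
Let $\mathbb S_n(\phi)=-k^{-1/2}\sum_i\phi(i/n)\int g_n\,\dd M_i$. The log likelihood ratio is
\begin{multline*}
\sum_i\Big[\int\log\{1-k^{-1/2}\phi(i/n)g_n\}\,\dd N_i+k^{-1/2}\phi(i/n)\int g_nY_i\,\dd\Lambda_i\Big]\\
=\mathbb S_n(\phi)-\frac{1+O(k^{-1/2})}{2}\cdot\frac1k\sum_i\phi(i/n)^2\int g_n^2\,\dd N_i .
\end{multline*}
The last normalized sum has variance $O(1/k)$. By~\eqref{eq:g} and~\eqref{eq:Hk}, its mean tends to
\[
\|\phi\|^2:=\frac p\mu\int_0^1\phi^2c_Fc_G .
\]
This mean is also the variance of $\mathbb S_n(\phi)$, which is linear in $\phi$ and has independent centered summands of size $O(k^{-1/2})$. This proves the required expansion.

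For $x\ge u_n$ we have $\bF_i^\phi(x)=\bF_i(x)\exp\{k^{-1/2}\phi(i/n)\int g_n\,\dd\Lambda_i\}$. By~\eqref{eq:g},
\[
(\dot C\phi)(s)=p\int_0^1\phi\,c_F\{1_{[0,s]}-C_F(s)\},\qquad \phi_s=\frac\mu{c_G}\{1_{[0,s]}-C_F(s)\}.
\]
Lipschitz functions are dense in $L^2$, and
\[
\langle\phi_s,\phi_t\rangle=p\mu\int_0^1\{1_{[0,s]}-C_F(s)\}\{1_{[0,t]}-C_F(t)\}\frac{c_F}{c_G}=\EE\,\mathbb B(s)\mathbb B(t).
\]
This proves the convolution statement.

Finally, $\sqrt k\,\mathbb L_n$ and $\mathbb S_n(\phi)$ are jointly asymptotically Gaussian. Since $\max_i\Lambda_i(u^-,u_n]\to0$, their covariance at $s$ is
\[
\frac1n\sum_{i\le ns}c_F(i/n)\phi(i/n)\int_0^{u^-}g_n\,\dd\Lambda_i\to p\int_0^s\phi\,c_F .
\]
By~\eqref{eq:lin} and Le Cam's third lemma, $\sqrt k(\hC-C_F)\rightsquigarrow\mathbb B+\dot C\phi$ under $\PP_n^\phi$. As $\sqrt k\|C_n^0-C_F\|_\infty\to0$, the estimator $\hC$ is regular. \qed

\subsection{Proof of Theorem~\ref{thm:minimax} (Minimax rate)}

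(a) Apply Lemma~\ref{lem:cell} with $u^-=u_n(2)$ and $u^+=u_n(1/2)$. Uniformly over $\mathcal P_n$ we have $\bH_i(u^\pm)\asymp k/n$, $\kappa\asymp\sqrt k$, $\varepsilon\lesssim1$ and $\PP(\Omega')\to1$. By Doob's inequality for the linear term and Lemma~\ref{lem:tuning},
\[
\EE\,1_{\Omega'}\max_b\Big|\sum_{j\le b}\psi_j-C_F(b/m)\Big|\lesssim k^{-1/2}+(k/n)^\rho+n^{-\lambda}+1/n\lesssim n^{-\lambda}.
\]
Normalizing preserves this order in probability, and interpolation adds $O(m^{-2})$.

(b) In both constructions below, the alternative has the form $\bF_i(x)=\exp\{-x+J(x,i/n)\}$. We then take
\[
\bF(x)=e^{-x}\int_0^1e^{J(x,s)}\dd s,\qquad c_F(s)=e^{J(\infty,s)}\Big/\int_0^1e^{J(\infty,t)}\dd t .
\]
The left side of the inequality in Condition~\ref{c2} is at most $4\sup|J|$, and it vanishes once $J$ has become constant in $x$. If $\partial_sJ(\infty,s)$ has constant sign and modulus at least $\epsilon\le1$, then the masses of $c_F$ on the two halves of $[0,1]$ differ by a factor of at least $e^{\epsilon/2}$. In that case
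\begin{equation}\label{eq:sep}
|C_F(1/2)-1/2|\ge\tfrac12\tanh(\epsilon/4)\ge\epsilon/10 .
\end{equation}
Below, $c_0>0$ is a sufficiently small constant depending only on $\rho$ and $L$.

\emph{The case $\lambda=\rho/(2\rho+1)$.} We use a two-point argument in the manner of \citet{HW}. Define $y_n$ by $e^{-2y_n}=n^{-1/(2\rho+1)}$, and put $\epsilon=c_0e^{-2\rho y_n}=c_0n^{-\lambda}$. Let $\Gamma_i(x)=x$. The null has $J=0$, and the alternative has
\[
J(x,s)=-\epsilon s\,\{(x-y_n)_+\wedge1\}.
\]
On $[0,y_n+1]$ we have $\uH^\rho\ge e^{-3\rho}\epsilon/c_0$, so both models belong to $\mathcal P_n$. The Kullback--Leibler divergence from the null to the alternative is
\[
\sum_i\int_{y_n}^{y_n+1}e^{-2x}\{\epsilon i/n-\log(1+\epsilon i/n)\}\,\dd x\le n\epsilon^2e^{-2y_n}=c_0^2 .
\]
By Pinsker's inequality the total variation distance is at most $1/2$, and~\eqref{eq:sep} gives the separation.

\emph{The case $\lambda=\alpha+\beta$.} We place independent signs at the design points, as \citet{WBCL} did with random perturbations in variance estimation. Here the same sign enters the target and the censoring law. Let $f_1(x)=\sin2\pi x$ and $f_2(x)=\cos2\pi x-1$ on $[0,1]$, both zero elsewhere. For signs $\varsigma_i=\pm1$, set
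\[
\bF_i(x)=e^{-x}\{1+\varsigma_ic_0n^{-\alpha}f_1(x)\},\qquad
\bG_i(x)=e^{-x}\{1+\varsigma_ic_0n^{-\beta}(i/n)f_2(x)\}.
\]
The hazard rates are $1+O(c_0n^{-\alpha})$ and $1+O(c_0n^{-\beta})$ on $[0,1]$, and equal one beyond. Since $|i-j|\ge1$ for $i\ne j$, every choice of signs gives a member of $\mathcal P_n$ with $c_F\equiv1$.

Now let the signs be independent and uniform, and put $\epsilon=c_0^2n^{-\lambda}$ and $s=i/n$. Under the mixture the observations remain independent. Averaging over $\varsigma_i$ gives
\begin{align*}
\PP(Z_i>x)&=e^{-2x}(1+\epsilon sf_1f_2),\\
\PP(Z_i\in\dd x,\delta_i=1)&=e^{-2x}(1+\epsilon sf_1f_2-\epsilon sf_1'f_2)\,\dd x,\\
\PP(Z_i\in\dd x,\delta_i=0)&=e^{-2x}(1+\epsilon sf_1f_2-\epsilon sf_1f_2')\,\dd x .
\end{align*}
This is exactly the law of the observation generated by independent target and censoring variables with hazard rates
\[
1-\frac{\epsilon sf_1'f_2}{1+\epsilon sf_1f_2}\qquad\text{and}\qquad 1-\frac{\epsilon sf_1f_2'}{1+\epsilon sf_1f_2}.
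\]
These rates are $O(\epsilon)$-Lipschitz in $s$ and equal one for $x>1$. They define a member of $\mathcal P_n$, with $J(x,s)=\int_0^x\epsilon sf_1'f_2/(1+\epsilon sf_1f_2)$. Since $\int_0^1f_1'f_2=\pi$,
\[
\partial_sJ(\infty,s)=\epsilon\int_0^1\frac{f_1'f_2}{(1+\epsilon sf_1f_2)^2}=\epsilon\{\pi+O(\epsilon)\}\ge\epsilon,
\]
so~\eqref{eq:sep} applies. The data have the same law under this alternative as under a mixture of null models. Hence the two maximal error probabilities of any test sum to at least one.

In both cases, the bound for an estimator $\widetilde C$ follows by applying the bound for tests to the test that rejects when $|\widetilde C(1/2)-1/2|\ge cn^{-\lambda}$. \qed

\end{document}
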